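\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{hyp}{Hypothesis}
\newtheorem{step}{Summary of Step}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Tm}{\mathbb{T}^m}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tr}{\mathsf{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ez}{e^{(0)}}
\newcommand{\Ez}{E^{(0)}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Imag}{Im}

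\title{Exact phase reduction for delay-coupled oscillators:\\ the sharp range of delays and the optimal truncation error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bick, Rink and de Wolff showed that the conjugacy equations for the phase dynamics of delay-coupled oscillators have formal power series solutions in the coupling strength~$\eps$. We solve these equations exactly, allow the oscillators to have delays of their own, and prove error bounds that are uniform in the coupling delay~$\tau$. For weak coupling, a phase reduction of class $C^r$ exists as long as $|\eps|\tau$ stays below an explicit threshold, and this threshold cannot be raised. For analytic networks we determine the worst-case growth of the coefficients, jointly in the order and the delay. The series diverges in general, and its optimal truncation is exponentially accurate. For two Stuart--Landau oscillators the threshold is $\eps\tau=0.278\ldots$.
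\end{abstract}

\section{Introduction}

Delays enter networks of oscillators in two ways. Signals need time to travel between nodes, and a node may owe its rhythm to a delayed feedback of its own. Both effects are covered by the delay differential equation
\begin{equation}\label{eq:dde}
\dot x(t)=F(x_t)+\eps G(x_t),\qquad x_t(s)=x(t+s),\quad s\in[-\tau,0],
\end{equation}
with $x=(x_1,\dots,x_m)\in\R^n$. Here $F$ describes $m$ uncoupled nodes, each with a hyperbolic periodic orbit, and $G$ is the coupling, for instance $G_j=\sum_kG_{j,k}(x_j(t),x_k(t-\tau_{j,k}))$. For $\eps=0$ the periodic orbits form an invariant torus $\ez:\Tm\to\R^n$, on which the phases rotate with a constant frequency vector~$\omega$.

Phase reduction replaces~\eqref{eq:dde} by an ordinary differential equation $\dot\phi=f(\phi)$ on~$\Tm$. Building on~\cite{GNR}, Bick, Rink and de Wolff~\cite{BRW} characterize $f$, together with the state $e(\phi)$ and its history $E(\phi,s)$, by the \emph{conjugacy equations}
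\begin{equation}\label{eq:conj}
\partial_\phi e\cdot f=F(E(\phi,\cdot))+\eps G(E(\phi,\cdot)),\qquad
\partial_\phi E\cdot f=\partial_sE,\qquad E(\phi,0)=e(\phi).
\end{equation}
Their main theorem \cite[Theorem~1.1]{BRW} says that, for nodes without intrinsic delay, these equations can be solved order by order in~$\eps$. It does not say how close the truncated series is to an exact solution, whether the series converges, or how long the delay may be. The extension to intrinsic delays is posed there as an open problem. We answer these four questions.

In Section~\ref{sec:method} we fix a neighborhood $\cU$ of the unperturbed torus, of size independent of $\eps$ and~$\tau$, and a smooth phase map $\Theta:\cU\to\Tm$ given by the linearized isochrons. A solution is called \emph{entire} if it is defined for all $t\in\R$.

\begin{defn}\label{def:red}
A \emph{phase reduction of class $C^r$} is a $C^r$ solution $(f,e,E)$ of~\eqref{eq:conj} with $E(\phi,\cdot)\in\cU$ and $\Theta(E(\phi,\cdot))=\phi$, such that every entire solution of~\eqref{eq:dde} in $\cU$ has the form $x(t)=e(\phi(t))$ with $\dot\phi=f(\phi)$.
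\end{defn}

There is at most one phase reduction, because it consists of the entire solutions in $\cU$ labeled by their phases. The range of delays in which it exists is governed by the first-order interaction
\[
P(\vartheta)=Z(\vartheta(0))\,G(\ez\circ\vartheta),\qquad \vartheta\in C([-\tau,0],\R^m),
\]
where $Z$ is the matrix of phase response curves. Fix any norm on $\R^m$, and constants $K_0\ge0$, $K_1>0$ such that
\begin{equation}\label{eq:lip}
|P(\vartheta)-P(\vartheta')|\le K_0|\vartheta(0)-\vartheta'(0)|+K_1\sup_{[-\tau,0]}|\vartheta-\vartheta'|.
\end{equation}
Let $\sigma_1$ solve $\sigma K_1\ee^{1+\sigma K_0}=1$. The equation
\begin{equation}\label{eq:char}
\mu=\sigma(K_0+K_1\ee^{\mu})
\end{equation}
has no real root for $\sigma>\sigma_1$, and two roots $0<\mu_-<\mu_+$ for $0<\sigma<\sigma_1$. On this interval $\mu_+/\mu_-$ decreases from $\infty$ to~$1$. For $r\geq2$, let $\sigma_r$ be the value of $\sigma$ at which $\mu_+=r\mu_-$. If $K_0=0$, then
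\[
\sigma_1=\frac1{\ee K_1},\qquad \sigma_r=\frac{r^{-1/(r-1)}\log r}{(r-1)K_1}.
\]
Finally, put
\[
\nu_N=N+\frac{N\tau}{\log(N+1)},\qquad
\Lambda=\min\left\{\frac1{|\eps|},\ \frac{\log(2+1/(|\eps|\tau))}{|\eps|\tau}\right\}.
\]

\begin{theorem}\label{thm:main}
Assume Hypothesis~\ref{hyp} below, which allows intrinsic delays. Let $r\ge1$ be an integer and $0<\sigma<\sigma_r$. There is $\eps_0>0$ such that the following holds whenever $|\eps|\le\eps_0$ and $|\eps|\tau\le\sigma$.
\begin{enumerate}
\item[(i)] Equation~\eqref{eq:dde} has a phase reduction $(f,e,E)$ of class $C^r$. Every solution that stays in $\cU$ for $t\ge0$ converges exponentially to a solution $e(\phi(t))$ with $\dot\phi=f(\phi)$.
\item[(ii)] The recursion in Section~\ref{sec:alg} gives the Taylor coefficients $f^{(k)},e^{(k)},E^{(k)}$ of the reduction at $\eps=0$. For every $N\ge1$,
\[
R_N:=\Big\|f-\sum_{k=0}^N\eps^kf^{(k)}\Big\|_\infty+\Big\|e-\sum_{k=0}^N\eps^ke^{(k)}\Big\|_\infty\le C_N|\eps|\big(|\eps|(1+\tau)\big)^N.
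\]
\item[(iii)] If the network is analytic, then for every $N\ge1$
\[
\|f^{(N+1)}\|_\infty+\|e^{(N+1)}\|_\infty\le(C\nu_N)^N,\qquad R_N\le C|\eps|\,(C|\eps|\nu_N)^N.
\]
For $N=\lfloor c\Lambda\rfloor$ one has $R_N\le C|\eps|\,\ee^{-c\Lambda}$.
\end{enumerate}
The positive constants $\eps_0,C_N,C,c$ do not depend on $\eps$ or $\tau$, and $C,c$ do not depend on~$N$.
\end{theorem}

One would like to have a convergent series, or at least a larger range of delays. Neither is possible in general.

\begin{theorem}\label{thm:sharp}
The following examples are polynomial networks that satisfy Hypothesis~\ref{hyp} with bounds independent of~$\tau$.
\begin{enumerate}
\item[(i)] There is a network with $\|f^{(N+1)}\|_\infty\ge(c\nu_N)^N$ for all $N\ge1$ and $\tau>0$. In particular its series diverges. In the range of Theorem~\ref{thm:main} it satisfies $R_N+R_{N+1}\ge|\eps|\ee^{-C\Lambda}$ for all $N\ge1$.
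\item[(ii)] For all $K_0\ge0$, $K_1>0$, $r\ge1$ and $\sigma>\sigma_r$, there is a network satisfying~\eqref{eq:lip} that has no phase reduction of class $C^r$ when $\eps>0$ is small and $\eps\tau=\sigma$.
\end{enumerate}
\end{theorem}

We prove Theorem~\ref{thm:main} in four steps in Section~\ref{sec:method}. We first rewrite~\eqref{eq:dde} as a fixed point problem for entire solutions, and then solve it by contraction in exponentially weighted norms. In the third step we cut the problem off outside a long time interval, which gives smooth approximations. In the fourth we continue these approximations to complex~$\eps$. Sections~\ref{sec:div} and~\ref{sec:break} prove Theorem~\ref{thm:sharp} and treat the Stuart--Landau pair of~\cite{BRW}.

Several parts of the picture were known. For a \emph{fixed} delay, persistence of the torus at sufficiently small $\eps$ follows from the theory of normally hyperbolic manifolds~\cite{Fen,BLZ}, and we do not claim it as new. That theory does not provide the range $|\eps|\tau<\sigma_r$ or the bounds in~(iii). A parametrization method for periodic orbits under delayed perturbations is given in~\cite{YGL}. For nodes with intrinsic delay, first-order reductions are derived in~\cite{Kot,NP} and applied to networks in~\cite{NC}. When $\eps\tau$ is of order one, the usual phase models retain an explicit delay~\cite{Izh,AC}. Theorem~\ref{thm:main} shows that they are not needed, after transients, below the threshold.

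The closest analogue of~(i) is the theory of small delays. Ryabov and Driver~\cite{Dri} reduce a delay equation with Lipschitz constant $K$ to an ordinary one if $\ee K\tau<1$; smoothness and extensions are studied in~\cite{Chi,CS,Ani,BH}. Our weighted norms come from that theory, and $\sigma_1$ is their constant when $K_0=0$. It does not apply to~\eqref{eq:dde} directly, since the Lipschitz constant of $F$ times $\tau$ is unbounded here. The part $N^N$ of $\nu_N^N$, and the resulting error $\ee^{-c/|\eps|}$, are familiar from averaging and singular perturbations~\cite{Nei,CRSS}. Growth like $(N/\log N)^N$ is known for formal solutions of difference equations~\cite{Imm}. We know of no earlier result giving this rate for phase reduction.

\section{Exact phase reduction for delay-coupled networks}\label{sec:method}

\begin{hyp}\label{hyp}\hfill
\begin{itemize}
\item There are intrinsic delays $0=d_0<\dots<d_p=d\le\tau$ such that the $j$th component of $F(x_t)$ is a $C^\infty$ function of $x_j(t-d_0),\dots,x_j(t-d_p)$. The case $d=0$ is allowed.
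\item Each uncoupled node has a nonconstant periodic solution $\Gamma_j$ of minimal period $2\pi/\omega_j$. Its Floquet multiplier $1$ is algebraically simple, and no other multiplier has modulus one. We put $\ez_j(\phi)=\Gamma_j(\phi_j/\omega_j)$ and $\Ez(\phi,s)=\ez(\phi+\omega s)$.
\item For an open neighborhood $U$ of $\ez(\Tm)$, the functional $G$ is $C^\infty$ on $C([-\tau,0],U)$, with $\|D^kG\|\le M_k$ for $k\geq0$.
\end{itemize}
The network is \emph{analytic} if, in addition, $F$ is real analytic and $G$ extends holomorphically, with bound $M_0$, to histories with values in a complex neighborhood $U_\C$ of $\ez(\Tm)$.
\end{hyp}

The orbits need not be stable. For the pairwise coupling mentioned in the introduction, the $M_k$ do not depend on the delays $\tau_{j,k}$. Condition~\eqref{eq:lip} always holds with constants determined by $F$, $M_0$ and $M_1$.

Constants $C,c$ may change from line to line. They may depend on $F$, $U$, $U_\C$, the $M_k$, $K_0$, $K_1$, the norm on $\R^m$, $r$ and $\sigma$, but not on $\eps$, on $\tau$, or otherwise on~$G$. We may regard $G$ as a functional on longer histories without changing these data. Hence we may replace $\tau$ by $\max\{\tau,\tau_*\}$ for any constant $\tau_*$, provided $\eps_0\le\sigma/\tau_*$. This changes $1+\tau$ and $\nu_N$ by bounded factors only.

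\subsection{Step 1: Reformulation as a fixed point problem}

\begin{step}
We write a solution as $x=\ez(\theta)+u$ with $\dot\theta=\omega+w$. Entire solutions in $\cU$ then correspond to small fixed points $(w,u)$ of an explicit map. This step holds for every~$\tau$.
\end{step}

Put $T=\partial_\phi\ez$, $B(\phi)=\partial_\phi\Ez(\phi,\cdot)$ and $\partial_\omega=\omega\cdot\partial_\phi$, and write
\[
A(\phi)\xi=DF(\Ez(\phi,\cdot))\xi=\sum_iA_i(\phi)\xi(-d_i).
\]
Functionals on $C([-d,0],\R^n)$ act on longer histories by restriction. We use three standard facts about linear periodic delay equations; see \cite[Chapter~8]{HVL} and~\cite{Lin}.
\begin{itemize}
\item[(F1)] The bounded entire solutions of the variational equation along $\Gamma_j$ are the multiples of $\dot\Gamma_j$.
\item[(F2)] The adjoint equation $\partial_\omega Z(\phi)=-\sum_i(ZA_i)(\phi+\omega d_i)$ has a block diagonal periodic solution $Z(\phi)\in\R^{m\times n}$, with $j$th block $Z_j(\phi_j)$, such that
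\[
\ell(\phi)\xi:=Z(\phi)\xi(0)+\sum_i\int_{-d_i}^0(ZA_i)(\phi+\omega(s+d_i))\,\xi(s)\,ds
\]
satisfies $\ell(\phi)B(\phi)=I$.
\item[(F3)] If a linear periodic delay equation has no nonzero bounded entire solution, then it has exactly one bounded entire solution for each bounded continuous inhomogeneity.
\end{itemize}
The functions $\Gamma_j$ and $Z_j$ are smooth, and analytic in the analytic case (cf.~\cite{Nus}). Indeed, their translates solve smooth, respectively analytic, ordinary differential equations in the Banach space of continuous periodic functions. The adjoint equation gives, for $\xi\in C^1$,
\begin{equation}\label{eq:green}
(\partial_\omega\ell)\xi+\ell\xi'=Z\big(\xi'(0)-A\xi\big).
\end{equation}

The map $\phi\mapsto\Ez(\phi,\cdot)\in C([-d,0],\R^n)$ is an embedding. Let $\cU$ be the set of $\xi\in C([-\tau,0],U)$ whose restriction to $[-d,0]$ has distance at most $\delta$ from its image. For small $\delta$, the implicit function theorem gives a unique nearby phase $\Theta(\xi)$, smooth in $\xi$, with
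\[
\ell(\Theta)\big(\xi-\Ez(\Theta,\cdot)\big)=0 .
\]

Let $x$ and $\theta$ be any $C^1$ functions, and put $w=\dot\theta-\omega$. Let $v(t)=x_t-\Ez(\theta(t),\cdot)$ on $[-d,0]$, and let $b=\ell(\theta)v$. Then $\dot v=\partial_sv-B(\theta)w$, so \eqref{eq:green} yields
\begin{equation}\label{eq:bdot}
\dot b=Z(\theta)\big(\dot x-F(\Ez(\theta,\cdot))-A(\theta)v\big)+(\partial_\phi\ell(\theta)w)v-w .
\end{equation}

To remove the neutral Floquet multipliers we add a damping term that vanishes when $b=0$. Define
\[
\hat A=A-Z^\tr\ell,\qquad (\cD_\theta u)(t)=\dot u(t)-\hat A(\theta(t))u_t .
\]
Call $\theta\in C^1(\R,\R^m)$ \emph{admissible} if $|\dot\theta-\omega|\le\delta_0$. In the analytic case we also admit complex $\theta$ with $|\Imag\theta|\le\delta_0$. A \emph{weight of rate $\gamma$} is a positive function with $W(t+s)\le\ee^{\gamma|s|}W(t)$, and $\|u\|_W=\sup_t|u(t)|/W(t)$. We write $C_b$ and $C_b^1$ for the bounded $C^0$ and $C^1$ functions on~$\R$. The next lemma is a version of the classical principle of slowly varying coefficients~\cite{Cop}.

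\begin{lemma}\label{lem:D}
If $\delta_0$ is small, then $\cD_\theta:C^1_b\to C_b$ is invertible for every admissible~$\theta$. Moreover $\|\cD_\theta^{-1}h\|_W\le C\|h\|_W$ for every weight of rate at most $\delta_0$.
\end{lemma}

\begin{proof}
First let $\theta(t)=\phi+\omega t$ be real. Then $\cD_\theta$ consists of $m$ periodic blocks, each a time translate of a fixed operator. Suppose that $\cD_\theta u=0$ with $u$ bounded. By~\eqref{eq:green}, $\beta=\ell(\theta)u_t$ satisfies $\dot\beta_j=-|Z_j|^2\beta_j$. Since $Z_j$ is periodic and not identically zero, boundedness for $t\to-\infty$ forces $\beta=0$. So $u$ solves the variational equation, and (F1) together with $\ell B=I$ gives $u=0$. By (F3), $\cD_\theta$ is invertible, with a bound independent of~$\phi$.

Now let $\theta$ be admissible, $L\ge1$ and $t_0\in\R$. On $|t-t_0|\le L+d$, the function $\theta$ is within $C\delta_0L$ of a real function $\theta^0(t)=\phi+\omega t$. If $\chi$ is supported in $|t-t_0|\le L$, with $|\chi|\le1$ and $|\dot\chi|\le C/L$, then
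\begin{equation}\label{eq:comm}
|\cD_{\theta^0}(\chi u)-\chi\cD_\theta u|+|\cD_\theta(\chi u)-\chi\cD_{\theta^0}u|
\le C\big(L^{-1}+\delta_0L\big)\sup_{|t-t_0|\le L+d}|u(t)|.
\end{equation}
Choose $L$ large and then $\delta_0$ small. Take $\chi(t_0)=1$, apply the bound for $\cD_{\theta^0}^{-1}$ to $\chi u$, and divide by $W(t_0)$. This gives $\|u\|_W\le C\|\cD_\theta u\|_W+\frac12\|u\|_W$, which is the estimate if $\inf W>0$. For general $W$, use $W+a$ and let $a\downarrow0$.

For surjectivity, take such cutoffs $\chi_k$, centered at the points $kL$, with $\sum_k\chi_k^2=1$. Let $\theta^k$ be the corresponding linear functions. By~\eqref{eq:comm}, the operator $h\mapsto\sum_k\chi_k\cD_{\theta^k}^{-1}(\chi_kh)$ is a right inverse of $\cD_\theta$ up to an error of norm at most~$\frac12$.
\end{proof}

We take $\delta_0$ so small that $\dot\theta_j\geq\omega_j/2$ for real admissible $\theta$, and that the expressions below are defined. For admissible $\theta$ and $y=(w,u)\in C_b$ with $\|y\|_\infty\le\delta_0$, put
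\begin{align*}
q(t)(s)&=\ez\Big(\theta(t)+\omega s+\int_t^{t+s}w\Big)-\Ez(\theta(t),s),\qquad s\in[-d,0],\\
v(t)&=q(t)+u_t,\\
g(t)&=\eps G\big((\ez\circ\theta+u)_t\big)+F(\Ez(\theta,\cdot)+v)-F(\Ez(\theta,\cdot))-A(\theta)v .
\end{align*}
Here $\theta$ and $w$ are independent variables. If $\dot\theta=\omega+w$ and $x=\ez(\theta)+u$, then $v$ has its earlier meaning. Define $\cN=(\cN_1,\cN_2)$ by
\begin{equation}\label{eq:N}
\begin{aligned}
\cN_1(\theta,y)&=Z(\theta)g+(\partial_\phi\ell(\theta)w)v,\\
\cN_2(\theta,y)&=\cD_\theta^{-1}\big[g-T(\theta)w+\hat A(\theta)q\big].
\end{aligned}
\end{equation}
Since $|q|\le C\|w\|_\infty$, there is a constant $C_1$ with
\begin{equation}\label{eq:sup}
\|\cN_1\|_\infty\le C_1\big(|\eps|+\|y\|_\infty^2\big),\qquad
\|\cN_2\|_\infty\le C_1\big(|\eps|+\|y\|_\infty^2+\|w\|_\infty\big).
\end{equation}
Let
\[
\cB_\rho=\{y\in C_b:\ \|w\|_\infty\le3C_1\rho,\ \|u\|_\infty\le3C_1(1+C_1)\rho\}.
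\]
For small $\rho>0$ and $|\eps|\le\rho$, the map $\cN(\theta,\cdot)$ sends $\cB_\rho$ into its interior. We now fix the radius $\delta$ of $\cU$, small compared with~$\delta_0$.

\begin{lemma}\label{lem:equiv}
Let $\rho$ be small and $|\eps|\le\rho$. The formulas $x=\ez(\theta)+u$ and $\theta(t)=\Theta(x_t)$ give a bijection between the entire solutions of~\eqref{eq:dde} in $\cU$ and the real solutions of
\begin{equation}\label{eq:fix}
\dot\theta=\omega+w,\qquad y=\cN(\theta,y),\qquad y\in\cB_\rho,
\end{equation}
with $\theta$ taken modulo $2\pi$. All these solutions have $y\in\cB_{|\eps|}$.
\end{lemma}

\begin{proof}
Let $x$ be an entire solution in $\cU$. Then $\theta$ is $C^1$, $b=0$ and $|v|\le C\delta$. Equation~\eqref{eq:bdot} becomes $w=Zg+(\partial_\phi\ell\,w)v$. Hence $\|y\|_\infty\le C\delta$, and $\theta$ is admissible. Furthermore
\[
\dot u=Av+g-Tw=\hat Av+g-Tw,
\]
so $y=\cN(\theta,y)$. By~\eqref{eq:sup}, $\|y\|_\infty\le C(|\eps|+\|y\|_\infty^2)$. As $\delta$ is small, $\|y\|_\infty\le C|\eps|$. A second use of~\eqref{eq:sup} gives $y\in\cB_{|\eps|}$.

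Conversely, let~\eqref{eq:fix} hold. The equation for $u$ says that
\[
\dot x=F(x_t)+\eps G(x_t)-Z(\theta)^\tr b .
\]
Inserting this and $w=\cN_1$ into~\eqref{eq:bdot} gives $\dot b_j=-|Z_j(\theta_j)|^2b_j$. Since $b$ is bounded and $\int_{-\infty}^0|Z_j(\theta_j)|^2dt=\infty$, we have $b=0$. So $x$ solves~\eqref{eq:dde} and $\theta(t)=\Theta(x_t)$.
\end{proof}

\subsection{Step 2: Solving the fixed point problem}

\begin{step}
The problem~\eqref{eq:fix} is a contraction in a weight of small rate $\gamma$ as soon as $|\eps|(K_0+K_1\ee^{\gamma\tau})$ is below $\gamma$ by a fixed factor. This yields the invariant torus and its attraction property.
\end{step}

\begin{lemma}\label{lem:contr}
For $0<\kappa<1$ there are $\alpha,\gamma_0>0$ and $\kappa'<1$ with the following property. Suppose that $|\eps|\le\rho$ and
\begin{equation}\label{eq:gap}
0<\gamma\le\gamma_0,\qquad\rho(K_0+K_1\ee^{\gamma\tau})\le\kappa\gamma .
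\end{equation}
Let $W$ be a weight of rate $\gamma$, and put $\tn{y}=\|w\|_W+\alpha\|u\|_W$. Consider two pairs $(\theta,y)$ with $\theta$ admissible and $y\in\cB_\rho$, and denote differences by~$\Delta$. If $\|\Delta\theta\|_W\le\beta+\|\Delta w\|_W/\gamma$, then
\[
\tn{\Delta\cN}\le\kappa'\tn{\Delta y}+C\gamma\beta .
\]
In the analytic case the same holds for complex $\theta,y,\eps$, with $(K_0,K_1)$ replaced by $(0,K)$ for a suitable constant~$K$.
\end{lemma}

\begin{proof}
We have
\[
\cN_1=\eps P(\theta_t)+\eps Z(\theta)\big[G((\ez\circ\theta+u)_t)-G((\ez\circ\theta)_t)\big]+O(|y|^2),
\]
where the last term depends only on $\theta(t)$ and on $y$ in $[t-d,t]$. The last two terms have derivatives $O(\rho^2)$ in $\theta$ and $O(\rho)$ in~$y$. Evaluation on $[t-\tau,t]$ costs a factor $\ee^{\gamma\tau}$. So~\eqref{eq:lip} gives, with all norms weighted,
\[
\|\Delta\cN_1\|\le\rho(K_0+K_1\ee^{\gamma\tau})\|\Delta\theta\|+C\rho\ee^{\gamma\tau}\big(\rho\|\Delta\theta\|+\|\Delta w\|+\|\Delta u\|\big).
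\]
The bracket in~\eqref{eq:N} has size $O(\rho)$. Its derivatives are $O(\rho)$ in $\theta$ and $u$, and $O(1)$ in~$w$. Lemma~\ref{lem:D} and the identity $\cD_\theta^{-1}-\cD_{\theta'}^{-1}=\cD_\theta^{-1}(\cD_{\theta'}-\cD_\theta)\cD_{\theta'}^{-1}$ give
\[
\|\Delta\cN_2\|\le C\|\Delta w\|+C\rho\ee^{\gamma\tau}\big(\|\Delta\theta\|+\|\Delta u\|\big).
\]
By~\eqref{eq:gap}, $\rho\le\rho\ee^{\gamma\tau}\le\gamma/K_1$. Hence, for $\alpha\le1$,
\[
\tn{\Delta\cN}\le(\kappa+C\gamma+C\alpha)\|\Delta w\|+C\gamma\|\Delta u\|+C\gamma\beta .
\]
Choose first $\alpha$ and then $\gamma_0$ small. In the complex case, Cauchy's estimates give~\eqref{eq:lip} with constants $(0,K)$, and the argument is unchanged.
\end{proof}

\begin{prop}\label{prop:exist}
Suppose that $|\eps|\le\rho$ and that~\eqref{eq:gap} holds. For each $\phi$ there is exactly one entire solution $x^\phi$ in $\cU$ with $\Theta(x^\phi_0)=\phi$. Its phase satisfies
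\begin{equation}\label{eq:growth}
|\theta^\phi(t)-\theta^{\phi'}(t)|\le C\ee^{\gamma|t|}|\phi-\phi'| .
\end{equation}
Every solution $x$ that stays in $\cU$ for $t\ge0$ satisfies $|x(t)-x^\phi(t)|=O(\ee^{-\gamma t})$ as $t\to\infty$, for some~$\phi$.
\end{prop}

\begin{proof}
Let $W=\ee^{\gamma|t|}$ and
\[
\cT_\phi(y)=\cN\Big(\phi+\omega t+\int_0^tw,\ y\Big).
\]
Here $\|\Delta\theta\|_W\le|\Delta\phi|+\|\Delta w\|_W/\gamma$. So $\cT_\phi$ is a contraction of $\cB_\rho$, which is complete in the weighted norm. Its fixed point $y^\phi$ satisfies $\tn{\Delta y^\phi}\le C\gamma|\Delta\phi|$. With Lemma~\ref{lem:equiv}, this proves the first two claims.

Now let $x$ stay in $\cU$ for $t\ge0$, with coordinates $\theta$ and~$y$. By the Arzel\`a--Ascoli theorem, every sequence of translates $x(t_k+\cdot)$ with $t_k\to\infty$ has a subsequence that converges in $C^1_{\rm loc}$ to an entire solution in~$\cU$. Such solutions lie in the interior of $\cB_\rho$. Hence $y(t)$ satisfies the bounds that define $\cB_\rho$ for all large~$t$.

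Multiplying by a smooth cutoff, we obtain $\bar y\in\cB_\rho$ and $\bar\theta$ with $\dot{\bar\theta}=\omega+\bar w$, which agree with $y$ and $\theta$ for large~$t$. The functions $\bar w-\cN_1(\bar\theta,\bar y)$ and $\cD_{\bar\theta}(\bar u-\cN_2(\bar\theta,\bar y))$ are bounded and vanish for large~$t$. By Lemma~\ref{lem:D}, $\tn{\bar y-\cN(\bar\theta,\bar y)}$ is finite for the weight $W=\ee^{-\gamma t}$. Therefore
\[
y'\mapsto\cN\Big(\bar\theta-\int_t^\infty(w'-\bar w),\ y'\Big)
\]
maps $\{y'\in\cB_\rho:\tn{y'-\bar y}<\infty\}$ to itself. It is a contraction by Lemma~\ref{lem:contr}. Its fixed point solves~\eqref{eq:fix} and gives the required entire solution.
\end{proof}

We define
\[
f(\phi)=\omega+w^\phi(0),\qquad e(\phi)=x^\phi(0),\qquad E(\phi,s)=x^\phi(s).
\]
Translates of entire solutions are entire solutions. By uniqueness, $\dot\theta^\phi=f(\theta^\phi)$ and $E(\phi,s)=e(\theta^\phi(s))$. If $f$ and $e$ are $C^r$, then so is $E$, and differentiation gives~\eqref{eq:conj}. It remains to study
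\[
Y(\phi,\eps):=y^\phi(0)=(f-\omega,\ e-\ez),\qquad |Y|\le C|\eps| .
\]

\subsection{Step 3: Smoothness and uniform expansions}

\begin{step}
We cut the fixed point problem off outside $[-S,S]$. The resulting solutions are smooth. Their derivatives grow at a small exponential rate in $S$, while they converge at a large one. Interpolation gives $C^r$ bounds that are uniform in~$\tau$.
\end{step}

Let $\chi_S:\R\to[0,1]$ be continuous, equal to $1$ on $[-S,S]$ and to $0$ outside $[-S-1,S+1]$. Put $\chi_\infty=1$. Under~\eqref{eq:gap}, the map $\chi_S\cT_\phi$ has a unique fixed point $y^S\in\cB_\rho$, and $y^S\in\cB_{|\eps|}$. For $S\le S'\le\infty$ and $W=\ee^{\gamma|t|}$,
\[
\tn{y^S-y^{S'}}\le\kappa'\tn{y^S-y^{S'}}+\tn{(\chi_S-\chi_{S'})\cT_\phi(y^{S'})} .
\]
The last function is $O(|\eps|)$ and vanishes on $[-S,S]$. Hence
\begin{equation}\label{eq:trunc}
|y^S(0)-y^{S'}(0)|\le C|\eps|\ee^{-\gamma S}.
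\end{equation}

\begin{prop}\label{prop:smooth}
Let $\sigma<\sigma_r$. There is $\tau_*$ such that, for $\tau\ge\tau_*$, the function $\tau Y$ is $C^r$ in $p=(\phi,\eps\tau)\in\Tm\times[-\sigma,\sigma]$, with $C^r$ norm bounded independently of~$\tau$.
\end{prop}

\begin{proof}
Since $\mu_+>r\mu_-$, we can choose $\mu_1,\mu_2\in(\mu_-,\mu_+)$ with $r\mu_1<\mu_2$. By strict convexity there is $\kappa<1$ with $\sigma(K_0+K_1\ee^{\mu_i})\le\kappa\mu_i$ for $i=1,2$. For large $\tau$, condition~\eqref{eq:gap} thus holds with $\rho=\sigma/\tau$ and with both rates $\gamma_i=\mu_i/\tau$. Put $\zeta_j=\tau y^{j\tau}$ for $j\in\mathbb N$. By~\eqref{eq:trunc}, $\zeta_j(0)\to\tau Y$ and
\begin{equation}\label{eq:C0}
|\zeta_{j+1}(0)-\zeta_j(0)|\le C\ee^{-\mu_2j}.
\end{equation}

Let $W=\ee^{\gamma_1|t|}$. We claim that $\zeta_j$ is smooth in $p$, with
\begin{equation}\label{eq:Ck}
\|\partial_p^k\zeta_j\|_W\le C_k\ee^{(k-1)\mu_1j}\qquad(k\ge1).
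\end{equation}
The map $\cN$ is composed of substitution operators with bounded derivatives and of $\cD_\theta^{-1}$. Since $\ee^{\gamma_1\tau}=\ee^{\mu_1}$, Lemma~\ref{lem:D} shows that its derivatives in $(\theta,y,\eps)$ satisfy
\[
\|D^k\cN[a_1,\dots,a_k]\|_W\le C_k\|a_1\|_W\|a_2\|_\infty\cdots\|a_k\|_\infty .
\]
Because $\cN$ vanishes for $(y,\eps)=0$, derivatives in $\theta$ alone carry an extra factor $\rho=\sigma/\tau$. So the same bounds hold for $\tau\cN$ as a function of $(\theta,\tau y,\tau\eps)$.

Consider $\Phi(p,\zeta)=\tau\chi_{j\tau}\cT_\phi(\zeta/\tau)$ on the continuous functions supported in $|t|\le j\tau+1$. It is smooth. A variation of $(p,\zeta)$ of unit weighted norm produces a variation of $(\theta,\tau y,\tau\eps)$ of weighted norm at most $C$, since $\tau\gamma_1=\mu_1$. This variation is constant on each side of the support, so its supremum norm is at most $C\ee^{\mu_1j}$. Hence $\|D^k\Phi\|\le C_k\ee^{(k-1)\mu_1j}$ in the weighted norm.

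By Lemma~\ref{lem:contr}, $I-D_\zeta\Phi$ has a uniformly bounded inverse. The implicit function theorem gives smoothness and the case $k=1$ of~\eqref{eq:Ck}. For $k\ge2$, the function $(I-D_\zeta\Phi)\partial_p^k\zeta_j$ is a sum of terms
\[
D^a\Phi\big[\partial_p^{k_1}(p,\zeta_j),\dots,\partial_p^{k_a}(p,\zeta_j)\big],\qquad a\ge2,\quad k_1+\dots+k_a=k .
\]
Since $(a-1)+\sum_i(k_i-1)=k-1$, the claim follows by induction.

Interpolating between~\eqref{eq:C0} and~\eqref{eq:Ck} gives, for $k>r$,
\[
\|\zeta_{j+1}(0)-\zeta_j(0)\|_{C^r}\le C_k\exp\big(-j\,[(1-r/k)\mu_2-r\mu_1]\big).
\]
For large $k$ this is summable in~$j$.
\end{proof}

Propositions~\ref{prop:exist} and~\ref{prop:smooth} prove Theorem~\ref{thm:main}(i). They also show that, for every $r$, the reduction is $C^r$ in $(\phi,\eps)$ near $\eps=0$. So its Taylor coefficients exist and are smooth.

For the estimate in~(ii), apply Proposition~\ref{prop:smooth} with $r=N+1$ and $\sigma=\sigma_{N+1}/2$. It bounds the coefficient of $\eps^k$ in $Y$ by $C_N(1+\tau)^{k-1}$ for $k\le N$. Taylor's theorem gives the estimate for $R_N$ when $|\eps|(1+\tau)\le c_N$, for some $c_N>0$. For larger $|\eps|$ the estimate follows from the coefficient bounds and $|Y|\le C|\eps|$. The coefficients are identified in Section~\ref{sec:alg}.

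\subsection{Step 4: Optimal estimates for analytic networks}

\begin{step}
For complex $|\eps|\le\rho$, the phases stay near the real torus for times of order $1/\rho$. Cutting off at that time gives holomorphic approximations of~$Y$. Comparing them on shrinking discs proves Theorem~\ref{thm:main}(iii).
\end{step}

Such comparisons are in the spirit of the Ramis--Sibuya theorem~\cite{RS}. We use the complex version of Lemma~\ref{lem:contr} with $\kappa=\frac12$, and assume $\tau\ge1/\gamma_0$. For small $\rho$ with $2K\rho\tau\le1/\ee$, put
\[
\gamma(\rho)=\min\Big\{\gamma_0,\ \frac1\tau\log\frac1{2K\rho\tau}\Big\},\qquad
S(\rho)=\frac{\delta_0}{12C_1\rho},\qquad \Lambda_\rho=\gamma(\rho)S(\rho).
\]
Then $\rho K\ee^{\gamma(\rho)\tau}\le1/(2\tau)\le\gamma(\rho)/2$, so~\eqref{eq:gap} holds. Also $\Lambda_{\rho/2}\ge2\Lambda_\rho$.

Let $|\Imag\phi|\le\delta_0/2$, and let $y\in\cB_\rho$ be complex and supported in $|t|\le S(\rho)+1$. Then $\theta=\phi+\omega t+\int_0^tw$ is admissible. Hence $\chi_{S(\rho)}\cT_\phi$ is a contraction on these $y$ for all complex $|\eps|\le\rho$. The value $Y_\rho(\phi,\eps)$ of its fixed point at $t=0$ is a uniform limit of holomorphic iterates, so it is holomorphic. It satisfies $|Y_\rho|\le C|\eps|$. The proof of~\eqref{eq:trunc} gives
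\begin{equation}\label{eq:holo}
\begin{aligned}
|Y_{\rho/2}-Y_\rho|&\le C|\eps|\ee^{-\Lambda_\rho}&&\text{for complex }|\eps|\le\rho/2,\ |\Imag\phi|\le\delta_0/2,\\
|Y-Y_\rho|&\le C|\eps|\ee^{-\Lambda_\rho}&&\text{for real }|\eps|\le\rho\text{ and real }\phi .
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Fix $N\ge1$ and let $\rho_0=c/\nu_N$. Then $\rho_0\le c/N$ and $\rho_0\tau\le c\log(N+1)/N$. For small $c$, independent of $N$, the value $\rho_0$ is allowed above and $\log(1/(2K\rho_0\tau))\ge\frac12\log(N+1)$. It follows that $\Lambda_{\rho_0}\ge N$ if $c$ is small enough.

Put $\rho_j=2^{-j}\rho_0$, $h_0=Y_{\rho_0}$ and $h_j=Y_{\rho_j}-Y_{\rho_{j-1}}$ for $j\geq1$. By~\eqref{eq:holo}, $|h_j|\le C|\eps|b_j$ on the disc $|\eps|\le\rho_j$, where $b_0=1$ and $b_j=\exp(-2^{j-1}N)$. Since $2^j\exp(-2^{j-1})<1$ for all $j\ge1$,
\begin{equation}\label{eq:sum}
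\sum_{j\ge0}2^{jN}b_j\le C\qquad\text{uniformly in }N .
\end{equation}

Let $Q_j$ be the Taylor polynomial of $h_j$ of degree $N$ in~$\eps$. By Cauchy's estimates, its $k$th coefficient is at most $Cb_j\rho_j^{1-k}$. So $Q=\sum_jQ_j$ converges, and its $k$th coefficient is holomorphic and bounded by $C\rho_0^{1-k}$ on $|\Imag\phi|<\delta_0/2$.

For real $\phi$ and real $\eps\ne0$, let $J$ be the first index with $|\eps|>\rho_J$. Write
\[
Y-Q=\sum_{j<J}(h_j-Q_j)+\Big(Y-\sum_{j<J}h_j\Big)-\sum_{j\ge J}Q_j .
\]
The $j$th term of the two outer sums is at most $C(N+1)|\eps|b_j(|\eps|/\rho_j)^N$. For $j<J$ this is the Schwarz lemma, and for $j\ge J$ it follows from the coefficient bounds. The middle term is at most $C|\eps|b_J\le C|\eps|b_J(|\eps|/\rho_J)^N$, by~\eqref{eq:holo} or, if $J=0$, by $|Y|\le C|\eps|$. Now~\eqref{eq:sum} gives
\[
|Y-Q|\le C(N+1)|\eps|(|\eps|/\rho_0)^N\le C|\eps|(C|\eps|\nu_N)^N .
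\]
Thus $Q$ is the Taylor polynomial of $Y$, and the bound on $R_N$ follows. Applying the coefficient bound with $N+1$ in place of $N$, and using $\nu_{N+1}\le2\nu_N$, we get
\begin{equation}\label{eq:strip}
|f^{(N+1)}(\phi)|+|e^{(N+1)}(\phi)|\le(C\nu_N)^N\qquad\text{for }|\Imag\phi|<\delta_0/2 .
\end{equation}

Finally let $N=\lfloor c\Lambda\rfloor$. If $N=0$, use $|Y|\le C|\eps|$. Otherwise put $a=|\eps|\tau$ and $L=\log(2+1/a)$, so that $|\eps|N\le c$ and $aN\le cL$. If $N>a^{-1/2}$, then $\log(N+1)\ge L/C$, and so $aN/\log(N+1)\le Cc$. If $N\le a^{-1/2}$, then $aN\le\min\{\sqrt a,cL\}$, which tends to zero with $c$, uniformly in~$a$. For small $c$ we therefore have $C|\eps|\nu_N\le1/\ee$, and $R_N\le C|\eps|\ee^{-N}$.
\end{proof}

\subsection{The algorithm}\label{sec:alg}

We complete the proof of Theorem~\ref{thm:main}(ii) by computing the coefficients. At order zero, $f^{(0)}=\omega$, and $\ez,\Ez$ are as in Hypothesis~\ref{hyp}. At order $k\ge1$, expanding~\eqref{eq:conj} and $\Theta(E(\phi,\cdot))=\phi$ gives $E^{(k)}(\phi,0)=e^{(k)}(\phi)$ and, as in~\cite{BRW},
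\[
\partial_\omega e^{(k)}-AE^{(k)}+Tf^{(k)}=\eta^{(k)},\qquad
(\partial_\omega-\partial_s)E^{(k)}+Bf^{(k)}=H^{(k)},\qquad \ell E^{(k)}=0 .
\]
These equations have at most one smooth solution, which is found as follows.
\begin{enumerate}
\item[(a)] Compute $H^{(k)}=-\sum_{i=1}^{k-1}\partial_\phi E^{(i)}\cdot f^{(k-i)}$. Compute $\eta^{(k)}$ as the coefficient of $\eps^k$ in $F(E)+\eps G(E)-\partial_\phi e\cdot f$, with $f,e,E$ truncated at order $k-1$.
\item[(b)] Apply $\partial_\omega$ to $\ell E^{(k)}=0$ and use~\eqref{eq:green}. The second equation at $s=0$ and the first equation give $\partial_sE^{(k)}(\phi,0)-AE^{(k)}=\eta^{(k)}-H^{(k)}(\phi,0)$. Therefore
\[
f^{(k)}=Z\big(\eta^{(k)}-H^{(k)}(\phi,0)\big)+\ell H^{(k)} .
\]
\item[(c)] Integrate the second equation along characteristics, as in~\cite{BRW}. This gives $E^{(k)}(\phi,s)=e^{(k)}(\phi+\omega s)+J^{(k)}(\phi,s)$ with the known function
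\[
J^{(k)}(\phi,s)=\int_0^s\big(Bf^{(k)}-H^{(k)}\big)(\phi+\omega(s-a),a)\,da .
\]
\item[(d)] Since $AE^{(k)}=\hat AE^{(k)}$, the first equation and Lemma~\ref{lem:D} give, along $\theta(t)=\phi+\omega t$,
\[
e^{(k)}\circ\theta=\cD_\theta^{-1}\big[(\eta^{(k)}-Tf^{(k)}+\hat AJ^{(k)})\circ\theta\big].
\]
\end{enumerate}
If $d=0$, then $\ell\xi=Z\xi(0)$. In that case this is the algorithm of~\cite{BRW} with the tangential components of the $e^{(k)}$ set to zero.

\section{Divergence for a network of Stuart--Landau oscillators}\label{sec:div}

The examples for Theorem~\ref{thm:sharp} consist of nodes
\begin{equation}\label{eq:node}
\dot z_j=(1+\ii)z_j-|z_j|^2z_j+\eps\,\ii z_jp_j,\qquad z_j\in\C,
\end{equation}
with real inputs $p_j$. Here $Z_j(\phi_j)\xi=\Imag(\ee^{-\ii\phi_j}\xi)$ and $\Theta_j=\arg z_j$. The coupling does not affect $|z_j|$. So entire solutions in $\cU$ have $|z_j|\equiv1$ and $\dot\theta_j=1+\eps p_j$.

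We take $p_1=0$ and write $\psi_j=\theta_j-\theta_1$. A trigonometric polynomial in present and delayed values of the $\psi_j$ is the restriction of a real polynomial in the $z_j$ and $\bar z_j$. It therefore defines a polynomial coupling with bounds independent of~$\tau$. By uniqueness, a phase reduction inherits every rotational symmetry of the network.

Take five nodes, give the fifth an additional real variable $h$, and choose the inputs so that
\begin{equation}\label{eq:five}
\begin{gathered}
\dot\psi_2=-\eps\sin\psi_2,\qquad\dot\psi_3=0,\qquad
\dot\psi_5=\eps h,\qquad\dot h=-h+\eps\sin\psi_2,\\
\dot\psi_4=\eps\sin\big(\psi_4(t)-\psi_4(t-\tau)\big)+\eps\sin\psi_3\sin\psi_2 .
\end{gathered}
\end{equation}
By symmetry, $f$ depends only on $\psi_2$ and~$\psi_3$. For $\psi_2\in(0,\pi)$ we use the coordinate $s=\log\tan(\psi_2/2)$, in which $\dot s=-\eps$ and $\sin\psi_2=\sech s$.

\begin{lemma}\label{lem:fourier}
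Let $q$ be a polynomial of degree at most $N$, where $N\geq1$, and let $b=q(\partial_s)\sech s$. Then $\sup|\partial_{\psi_2}b|\ge c^N\max_{|\lambda|=N}|q(\lambda)|$.
\end{lemma}

\begin{proof}
The function $b$ vanishes at $\psi_2=0,\pi$, and $ds=d\psi_2/\sin\psi_2$. Hence $\int|b|\,ds\le C\sup|\partial_{\psi_2}b|$. The Fourier transform of $b$ in $s$ is $\pi q(\ii\xi)\sech(\pi\xi/2)$. It follows that
\[
\max_{-N\le\xi\le N}|q(\ii\xi)|\le C\ee^{\pi N/2}\sup|\partial_{\psi_2}b| .
\]
By Bernstein's inequality for polynomials on an ellipse, the maximum of $|q|$ on $|\lambda|=N$ is at most $(1+\sqrt2)^N$ times the left side.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(i)]
On the torus, $h-\eps\partial_sh=\eps\sech s$ and $f_5=1+\eps h$. Hence $f_5^{(N+1)}=\partial_s^{N-1}\sech s$. Lemma~\ref{lem:fourier} gives $\|f^{(N+1)}\|_{C^1}\ge(cN)^N$.

For $\psi_3=0$, a constant $\psi_4$ solves~\eqref{eq:five}, so $f_4=1$ there. Write $\partial_{\psi_3}f_4|_{\psi_3=0}=\eps b(s,\eps)$. Differentiating the equation for $\psi_4$ with respect to $\psi_3$ gives
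\[
b(s,\eps)=\sech s+\int_0^{\eps\tau}b(s+s',\eps)\,ds' .
\]
On power series in $\eps$, the integral acts as $(\ee^{\eps\tau\partial_s}-1)/\partial_s$. Summing the geometric series, we find
\[
\partial_{\psi_3}f_4^{(N+1)}\big|_{\psi_3=0}=\tau^Nq_N(\partial_s)\sech s,\qquad
q_N(\lambda)=\sum_{k=1}^Nc_{N,k}\lambda^{N-k},
\]
where $c_{N,k}$ is the coefficient of $x^N$ in $(\ee^x-1)^k$. The number $N!\,c_{N,k}$ counts the surjections from $N$ points onto $k$ points, so it is at least $k^{N-k}$. Take $k=\min\{N,\lceil N/\log(N+1)\rceil\}$. Then $k\log N\le2N$, and
\[
\max_{|\lambda|=N}|q_N(\lambda)|\ge c_{N,k}N^{N-k}\ge k^NN^{-2k}\ge\Big(\frac{cN}{\log(N+1)}\Big)^N .
\]
By Lemma~\ref{lem:fourier} and the bound for $f_5$, we get $\|f^{(N+1)}\|_{C^2}\ge(c\nu_N)^N$. On the other hand, \eqref{eq:strip} gives $\|f^{(N+1)}\|_{C^4}\le(C\nu_N)^N$. The inequality $\|\cdot\|_{C^2}^2\le C\|\cdot\|_\infty\|\cdot\|_{C^4}$ now yields $\|f^{(N+1)}\|_\infty\ge(c\nu_N)^N$.

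Consequently $R_N+R_{N+1}\ge|\eps|(c|\eps|\nu_N)^N$. It remains to show that
\[
D:=N\log\frac1{c|\eps|\nu_N}\le C\Lambda ,
\]
and we may assume $c|\eps|\nu_N<1$. We use $x\log(1/(ax))\le1/a$ for $x,a>0$. Since $\nu_N\ge N$, this gives $D\le1/(c|\eps|)$. Next let $X=N/\log(N+1)$, so that $\nu_N\geq\tau X$ and $X<1/(c|\eps|\tau)$. Then $N\le CX\log(2+X)\le CX\log(2+1/(|\eps|\tau))$. The same inequality with $x=X$ gives $D\le C\log(2+1/(|\eps|\tau))/(|\eps|\tau)$.
\end{proof}

The divergence is not an artifact of our choice of phases. Suppose that~\eqref{eq:conj} had a solution $(\tilde f,\tilde e,\tilde E)$ for this network that is analytic in $(\phi,\eps)$ near $\Tm\times\{0\}$ and has the same terms of order zero. Then $\phi\mapsto\Theta(\tilde E(\phi,\cdot))$ would be an analytic family of diffeomorphisms. Reparametrizing by it would give an analytic solution whose coefficients are those of Section~\ref{sec:alg}, which is impossible.

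\section{Breakdown of the phase reduction at long delays}\label{sec:break}

We begin with the Stuart--Landau pair of~\cite{BRW}, with parameters chosen as
\begin{equation}\label{eq:pair}
\dot z_j=(1+\ii)z_j-|z_j|^2z_j+\eps\big(z_{3-j}(t-\tau)-z_j\big),\qquad j=1,2 .
\end{equation}

\begin{prop}\label{prop:pair}
Let $\sigma_1=0.278\ldots$ solve $\sigma\ee^{1+\sigma}=1$. For each $\sigma<\sigma_1$, system~\eqref{eq:pair} has a phase reduction of class $C^1$ for all small $\eps$ and all $\tau$ with $|\eps|\tau\le\sigma$. It has none if $\tau\in2\pi\mathbb N$ and $\eps\tau>\sigma_1$.
\end{prop}

\begin{proof}
Here $P_j(\vartheta)=\sin(\vartheta_{3-j}(-\tau)-\vartheta_j(0))$. So~\eqref{eq:lip} holds in the maximum norm with $K_0=K_1=1$, and Theorem~\ref{thm:main} gives the first claim.

Let $\tau\in2\pi\mathbb N$, and suppose that a $C^1$ reduction exists. By symmetry, $\psi=\phi_1-\phi_2$ obeys a closed equation $\dot\psi=g(\psi)$. The solution $z_1=z_2=\ee^{\ii t}$ lies on the torus, so $g(0)=0$. Put $\lambda=g'(0)\in\R$. The phases of any solution satisfy
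\[
\dot\theta_j=1+\eps\frac{|z_{3-j}(t-\tau)|}{|z_j|}\sin\big(\theta_{3-j}(t-\tau)-\theta_j\big).
\]
Differentiate with respect to the initial phases at the synchronous solution. The sine vanishes there, so the amplitudes do not contribute. The variation $\ee^{\lambda t}$ of $\psi$ thus gives $\lambda=-\eps(1+\ee^{-\lambda\tau})$. Then $\mu=-\lambda\tau$ is a real root of~\eqref{eq:char} with $\sigma=\eps\tau$, so $\eps\tau\le\sigma_1$.
\end{proof}

For instance, there is no phase reduction for $\eps=0.1$ and a delay of one period.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii)]
Take three nodes~\eqref{eq:node}, with inputs such that
\begin{equation}\label{eq:three}
\begin{aligned}
\dot\psi_2&=-\eps a\big(K_0\sin\psi_2(t)+K_1\sin\psi_2(t-\tau)\big),\\
\dot\psi_3&=-\eps a\big(K_0\sin\psi_3(t)+K_1\sin\psi_3(t-\tau)\big)+\eps b\sin^r\psi_2(t-\tau),
\end{aligned}
\end{equation}
where $a>0$ and $b\ge0$. In the norm $\max\{|\vartheta_1|,|\vartheta_2-\vartheta_1|,|\vartheta_3-\vartheta_1|\}$, condition~\eqref{eq:lip} holds with the constants $(aK_0,aK_1+rb)$. Let $\eps\tau=\sigma$. By symmetry, a phase reduction induces a vector field in $(\psi_2,\psi_3)$, and this vector field vanishes at the origin.

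For $r=1$, take $a=1$ and $b=0$. By the rotational symmetry of the third node, the reduced equation for $\psi_2$ is closed. As in Proposition~\ref{prop:pair}, its linearization at $0$ gives a real root of~\eqref{eq:char}. This is impossible for $\sigma>\sigma_1$.

For $r\ge2$, take $a=\sigma_r/\sigma<1$. Since $\sigma_r<\sigma_1$, we can choose $b>0$ so small that $aK_1+rb\le K_1$ and that $\sigma$ is below the $C^1$ threshold for the constants $(aK_0,aK_1+rb)$. At the origin, both equations~\eqref{eq:three} linearize to
\begin{equation}\label{eq:lin}
\dot\vartheta(t)=-\eps a\big(K_0\vartheta(t)+K_1\vartheta(t-\tau)\big).
\end{equation}
By the definition of $\sigma_r$, the real characteristic roots of~\eqref{eq:lin} are exactly $\lambda$ and $r\lambda$, for some $\lambda<0$.

For small $\eps$, Proposition~\ref{prop:exist} applies with a rate $\gamma$ satisfying $\eps a(K_0+K_1\ee^{\gamma\tau})<\gamma$. In particular $\gamma>|\lambda|$. A solution of~\eqref{eq:lin} that is $O(\ee^{\gamma|t|})$ and vanishes at $t=0$ is zero, because $\|\vartheta\|_W\le\|\dot\vartheta\|_W/\gamma$ for $W=\ee^{\gamma|t|}$. By~\eqref{eq:growth}, all first variations on the torus at the origin are therefore multiples of $\ee^{\lambda t}$. So the reduced vector field has linear part~$\lambda I$.

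Suppose that it is $C^r$. Consider the solution with $(\psi_2,\psi_3)(0)=(\xi,0)$, and let $\psi_j^{[k]}(t)$ be its $k$th derivative in $\xi$ at $\xi=0$. Then $\psi_2^{[1]}=\ee^{\lambda t}$. By induction on $k\le r$, the variational equations of the reduced vector field show that $\psi_j^{[k]}$ is a linear combination of $\ee^{\lambda t},\dots,\ee^{k\lambda t}$. Indeed, the forcing in the $k$th equation involves only $\ee^{2\lambda t},\dots,\ee^{k\lambda t}$.

Now differentiate~\eqref{eq:three}. If $k<r$ and the lower derivatives of $\psi_3$ vanish, then $\psi_3^{[k]}$ solves~\eqref{eq:lin}. It is thus a multiple of $\ee^{\lambda t}$, and it vanishes at $t=0$. So $\psi_3^{[k]}=0$ for all $k<r$. Consequently $\psi_3^{[r]}$ solves~\eqref{eq:lin} with the forcing $\eps b\,r!\,\ee^{r\lambda(t-\tau)}$. Since $r\lambda$ is a characteristic root, no linear combination of $\ee^{\lambda t},\dots,\ee^{r\lambda t}$ does so. This is a contradiction.
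\end{proof}

\section{Discussion and outlook}

The formal series of~\cite{BRW} is the asymptotic expansion of an exact reduction, and its effective small parameter is $|\eps|(1+\tau)$. It has two separate sources of divergence, both visible in~\eqref{eq:five}. The relaxation of amplitudes contributes $N^N$, and the memory of the coupling contributes $(N\tau/\log N)^N$. When more accuracy is needed than optimal truncation provides, the iteration of $\cT_\phi$ is a geometrically convergent substitute for the series. Working with entire solutions also avoids the choice of a state space for the transport equation, which is left open in \cite[Section~5]{BRW}.

Lemma~\ref{lem:equiv} remains valid beyond the threshold. It shows that, for small $\eps$, every entire solution in $\cU$ satisfies $\dot\theta=\omega+\eps P(\theta_t)+O(\eps^2)$, uniformly in~$\tau$. A description by phases therefore survives, as in~\cite{Izh,AC}, although it may no longer be an ordinary differential equation.

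The thresholds $\sigma_r$ are optimal among all networks with given constants $K_0,K_1$. A particular network may admit a reduction for longer delays, and we have not decided the endpoint $|\eps|\tau=\sigma_r$. We have also assumed that there are finitely many intrinsic delays. This is used only for the explicit form and the regularity of $Z$ and~$\ell$, so we expect distributed intrinsic delays to cause no difficulty. State-dependent delays are not covered, because they do not give smooth functionals on the space of continuous histories.

\end{document}
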